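\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\underline{0}}
\newcommand{\one}{\underline{1}}
\newcommand{\rec}{\mathit{rec}\,}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\W}{\Longrightarrow}
\newcommand{\warr}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calr}{\mathcal{R}}

\title{Axiomatizing Maximal Progress and Stochastic Time:\\ A Finite Horn System for Markov Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov automata combine nondeterminism, probabilistic choice and exponential delays under the maximal progress assumption. Their weak bisimilarity relates distributions rather than states. We give a sound and complete axiomatization of the induced congruence for a calculus that denotes all finite Markov automata and allows unguarded recursion. The system consists of finitely many pure Horn rules: it has no guardedness side conditions and no congruence rule for recursion. The latter is replaced by a rule that equates two recursions when each is a fixed point of the body of the other. For Milner's calculus of finite-state behaviours the same proof gives a finite Horn axiomatization of observational congruence, which answers a question of Mendler and L\"uttgen.
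\end{abstract}

\section{Introduction}

Timed process calculi usually adopt the \emph{maximal progress assumption}: time does not pass while a silent action $\tau$ is enabled. The assumption conflicts with the law $\rec X.(\tau.X+E)=\rec X.\tau.E$, by which Milner~\cite{Mil89} removes unguarded recursion, because a delay offered by $E$ is blocked on the left and available on the right. Hermanns and Lohrey~\cite{HL} resolved the conflict for a divergence sensitive equivalence. Bravetti~\cite{Bra21}, building on~\cite{BG}, resolved it for ordinary observational congruence and went on to axiomatize a discrete time calculus. His paper names stochastic time as the next target, and it observes that its axioms, like Milner's, are not in pure Horn form. We take up both matters.

\emph{Markov automata}~\cite{EHZ} are a standard model of stochastic time. They include labelled transition systems, Markov chains in discrete and continuous time, probabilistic automata and interactive Markov chains, and they give a semantics to every generalized stochastic Petri net~\cite{GSPN}. Their weak bisimilarity relates distributions over states, so that a sequence of silent coin tosses can be fused into one. This obstructs Milner's method. A state may be equivalent to a proper mixture of states, so equivalent equation sets cannot be merged by pairing their variables. To our knowledge no complete axiomatization of this equivalence with unguarded recursion was known, even without delays. The closest results either have no probabilistic choice~\cite{Her}, or have no time and concern the finer, state-based equivalence~\cite{FG}.

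The second matter concerns the logic in which such axioms are stated. Milner's unique fixed point rule has a syntactic side condition, and his proofs use the congruence rule that infers $\rec X.E=\rec X.F$ from the \emph{open} equation $E=F$. Neither is a Horn rule about processes. Mendler and L\"uttgen~\cite{ML} gave a pure Horn system that is complete for guarded processes. They left open whether one exists for all processes.

Our main result, Theorem~\ref{thm:main}, is that 25 pure Horn rules are sound and complete for all processes of a calculus of finite Markov automata. We prove it in Section~\ref{sec:ma}, using three ideas. First, weak transitions form a polyhedral cone and weak bisimilarity is the kernel of a linear map. An argument on extreme rays then produces one small automaton from which all equations can be derived. Second, guardedness conditions can be avoided by eliminating the unknowns of an equation set in a suitable order. Third, the Horn rule
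\[
f(\rec X.g)=\rec X.g\ \ \wedge\ \ g(\rec X.f)=\rec X.f\quad\Rightarrow\quad \rec X.f=\rec X.g
\]
is sound for arbitrary, possibly unguarded, $f$ and $g$. It replaces the congruence rule and also does most of the work of removing unguarded recursion.

In Section~\ref{sec:horn} we specialize the proof to Milner's calculus and answer the question of~\cite{ML} affirmatively. Section~\ref{sec:rw} discusses related work and Section~\ref{sec:fw} what remains open.

\section{Axiomatizing Finite State Markov Automata}\label{sec:ma}

\subsection{A Basic Calculus}

We let $a,b$ range over a denumerable set of visible actions, $\alpha$ over visible actions and $\tau$, $\lambda$ over positive reals (rates), and $r$ over $(0,1)$. A \emph{prefix} $\gamma$ is an action or a rate, and $\beta$ is a prefix other than $\tau$. Expressions are given by
\[
E ::= \nil \mid \one \mid X \mid \gamma.E \mid E+E \mid E\oplus_r E \mid \rec X.E
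\]
and are taken up to renaming of bound variables. As in~\cite{Bra21}, $\one$ idles and $\nil$ is a time deadlock. The expression $E\oplus_r F$ silently tosses a coin. \emph{Processes} $P,Q,R$ are closed expressions. We write $E(G)$ for $E\{G/X\}$. A \emph{context} $f,g$ is an expression with no free variable other than $X$.

A \emph{measure} is a finitely supported nonnegative function on expressions. We write $|\mu|$ for the total mass of $\mu$, $o$ for the zero measure, $[E]$ for the Dirac distribution on $E$, and $\kappa(G)$ for the image of a measure $\kappa$ under $E\mapsto E(G)$. The transitions are the least ones satisfying Table~\ref{tab:sos}. A time transition $E\arr{\delta}\rho$ says that $E$ can wait and moves to $F$ at rate $\rho(F)$. We regard it as carrying the label $\delta_{|\rho|}$, and $\ell$ ranges over actions and these labels.

\begin{table}[ht]
\[
\begin{array}{|c|}\hline\\[-8pt]
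\alpha.E\arr{\alpha}[E]\qquad E\oplus_r F\arr{\tau}r[E]+(1-r)[F]\qquad
\dfrac{E\arr{\alpha}\mu}{E+F\arr{\alpha}\mu}\qquad \dfrac{F\arr{\alpha}\mu}{E+F\arr{\alpha}\mu}\\[14pt]
\one\arr{\delta}o\qquad a.E\arr{\delta}o\qquad \lambda.E\arr{\delta}\lambda[E]\qquad
\dfrac{E\arr{\delta}\rho\quad F\arr{\delta}\rho'}{E+F\arr{\delta}\rho+\rho'}\qquad
\dfrac{E(\rec X.E)\arr{\ell}\mu}{\rec X.E\arr{\ell}\mu}\\[12pt]\hline
\end{array}
\]
\caption{Operational rules}\label{tab:sos}
\end{table}

By induction on inferences, an expression has at most one time transition, and none if it has a $\tau$ transition. The expression $\nil+E$ has the actions of $E$ and no time transition, so it plays the role of the operator $\mathit{pri}(E)$ of~\cite{Bra21}. By the usual elimination of variables, every finite Markov automaton is denoted by a process, up to the equivalence defined below.

The \emph{summands} of an expression are defined inductively. Each of $\nil$, a variable, $\gamma.E$ and $E\oplus_r F$ is its own summand. The summands of $E+F$ are those of $E$ and of $F$, and the summands of $\rec X.E$ are those of its unfolding. The action transitions of an expression are those of its summands. We call $E$ \emph{exposed} if $X$ is one of its summands. Let $\Der(E)$ be the least set that contains $E$ and the arguments of the summands of each of its members. As in~\cite{Mil84}, it is finite. A \emph{state space} is a finite union of such sets.

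\begin{lem}\label{lem:subst}
\begin{enumerate}
\item The action transitions of $C(G)$ lead to $\kappa(G)$ for $C\arr{\alpha}\kappa$, together with those \emph{inherited} from $G$ if $C$ is exposed.
\item Let $C$ be a context. If $C$ is not exposed, then $C(P)\arr{\delta}\rho$ iff $\rho=\kappa(P)$ with $C\arr{\delta}\kappa$. If $C$ is exposed, then either no $C(P)$ has a time transition, or there are $\kappa$ and $k\ge1$ such that, for all $P$, $C(P)\arr{\delta}\rho'$ iff $\rho'=\kappa(P)+k\rho$ with $P\arr{\delta}\rho$.
\item The action transitions of $\rec X.E$ lead exactly to $\kappa(\rec X.E)$ for $E\arr{\alpha}\kappa$. If $E$ is exposed, $\rec X.E$ has no time transition.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2), cut an inference at the expressions substituted for summands $X$. In (2) the remaining part is determined by $C$, and $k$ is the number of cuts. For (3), apply (1) and (2), with the same cuts, to an inference of least height.
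\end{proof}

\subsection{Weak Bisimulation Equivalence}

We write $\mu\arr{\ell}\nu$ if $\mu=\sum_i c_i[E_i]$ and $\nu=\sum_i c_i\nu_i$ for finitely many transitions $E_i\arr{\ell}\nu_i$ and reals $c_i>0$. We write $\mu\W\nu$ if there is a \emph{flow} $\varphi\arr{\tau}\varphi'$ with
\[
\mu+\varphi'=\nu+\varphi .
\]
Let $\warr{\ell}$ be $\W\arr{\ell}\W$. Let $\warr{\hat\ell}$ be $\W$ if $\ell=\tau$, and $\warr{\ell}$ otherwise. A \emph{scheduler} assigns to each state of a finite set a probability distribution over its $\tau$ transitions and the choice to stop.

\begin{lem}\label{lem:sched}
$\mu\W\nu$ iff some scheduler, started in $\mu$, stops almost surely and with measure $\nu$. It can be chosen to use only transitions of a given flow.
\end{lem}
\begin{proof}
The expected numbers of uses of the transitions form a flow. Conversely, given a flow, put $m=\mu+\varphi'=\nu+\varphi$. At a state $s$ with $m(s)>0$, stop with probability $\nu(s)/m(s)$, and take the $i$th transition, if it leaves $s$, with probability $c_i/m(s)$. The substochastic matrix $M$ of this chain satisfies $m=\mu+mM$, so $\sum_n\mu M^n\le m$. Hence the chain stops almost surely, with a measure that is at most $\nu$ and has mass $|\mu|=|\nu|$.
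\end{proof}

This applies to any automaton, and has three consequences.
\begin{itemize}
\item[(W1)] $\W$ is a preorder and is \emph{linear}, that is, closed under nonnegative linear combinations. If $\mu_1+\mu_2\W\nu$, then $\nu=\nu_1+\nu_2$ with $\mu_i\W\nu_i$. Linearity and decomposition hold for $\warr{\ell}$ too.
\item[(W2)] If $[E]\W\nu$, then $\nu$ is a convex combination of $[E]$ and some $\nu'$ with $[E]\arr{\tau}\W\nu'$. If $[E]\warr{\ell}\nu$, then $\nu$ is a convex combination of $\nu_1,\nu_2$ with $[E]\arr{\ell}\W\nu_1$ and $[E]\arr{\tau}\warr{\ell}\nu_2$. (A component of weight zero need not exist.) So $[E]\warr{\alpha}\nu$ implies $[F]\warr{\alpha}\nu$ if $F$ has all action transitions of $E$.
\item[(W3)] On the measures over a state space, $\W$ and $\warr{\ell}$ are polyhedral cones, hence topologically closed.
\end{itemize}
By (W3), history dependent schedulers yield no further weak transitions, as their results are limits of results of bounded runs. So $\W$ is the usual infinitary combined weak transition.

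\begin{lem}\label{lem:run}
If $\kappa(G)\W\mu$, then $\kappa\W\kappa_0+\kappa_1$ and $\mu=\kappa_0(G)+\eta$, where $\kappa_1$ is supported on exposed expressions and $|\kappa_1|[G]\warr{\tau}\eta$.
\end{lem}
\begin{proof}
Run the scheduler, keeping track of an expression $C$ such that the current state is $C(G)$. Let $\kappa_0$ record the runs that stop, and $\kappa_1$ those that are about to take their first inherited transition.
\end{proof}

\begin{defi}
A symmetric relation $\calr$ on measures over processes is a \emph{weak bisimulation} if $\mu\,\calr\,\nu$ implies $|\mu|=|\nu|$ and:
\begin{itemize}
\item[(B1)] if $\mu\W\mu_1+\mu_2$, then $\nu\W\nu_1+\nu_2$ with $\mu_1\,\calr\,\nu_1$ and $\mu_2\,\calr\,\nu_2$;
\item[(B2)] if $\mu\warr{\ell}\mu'$ with $\ell\neq\tau$, then $\nu\warr{\ell}\nu'$ with $\mu'\,\calr\,\nu'$.
\end{itemize}
The largest weak bisimulation is denoted by $\approx$, and $P\approx Q$ means $[P]\approx[Q]$.
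\end{defi}

Clearly $\approx$ is an equivalence. Given (B1), it suffices to check (B2) for steps $\mu\arr{\ell}\mu'$. By (W1), both clauses pass from a set of pairs to its nonnegative linear combinations. Hence $\approx$ is linear, and we have a proof principle: \emph{a symmetric set of pairs of distributions is contained in $\approx$ if it satisfies (B1), and (B2) for single steps, with conclusions in the linear relation generated by it and $\approx$.}

We write $\succeq$, $\succeq^{\ell}$ and $\succeq^{\hat\ell}$ for $\W$, $\warr{\ell}$ and $\warr{\hat\ell}$ followed by $\approx$. By (B1) with $\mu_2=o$, the relation $\succeq$ is a linear preorder.

\begin{lem}\label{lem:limit}
Let $\calr$ be a symmetric linear relation on the measures over a state space of processes. Suppose that $\mu\,\calr\,\nu$ implies $|\mu|=|\nu|$ and:
(i) if $\mu=\mu_1+\mu_2$, then $\nu\W\nu_1+\nu_2$ with $\mu_i\,\calr\,\nu_i$;
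(ii) if $\mu\arr{\ell}\mu'$, then $\nu\warr{\hat\ell}\nu'$ with $\mu'\,\calr\,\nu'$.
Then the topological closure $\overline\calr$ is a weak bisimulation. In particular $\approx$, $\succeq$ and $\succeq^{\ell}$ are closed on every state space.
\end{lem}
\begin{proof}
Let $\mu_n\,\calr\,\nu_n$ converge to $(\mu,\nu)$, and choose $c_n\to1$ with $c_n\mu\le\mu_n$. Split $c_n\mu_1$ off $\mu_n$ for (i). Split off $c_n\mu$ and let it take the step for (ii). By compactness and (W3), the answers of $\nu_n$ accumulate at an answer of $\nu$. So $\overline\calr$ satisfies (i) and (ii). Being linear, it can answer any finite sequence of steps in each of which a part of the measure performs $\tau$. By Lemma~\ref{lem:sched}, every weak transition is a limit of such sequences. Compactness and (i) give (B1), and then (ii) gives (B2). For the last claim take $\approx$ for $\calr$.
\end{proof}

\begin{rem}
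Our definition follows the style of~\cite{DH}, and it yields the equivalence of~\cite{EHZ} as stated in~\cite{SS}. There one state at a time is split off and its single transitions are matched. Our $\approx$ meets these requirements. Conversely, the linear relation generated by a bisimulation in that sense satisfies the hypotheses of Lemma~\ref{lem:limit}. Time transitions are normalized there, and those of rate zero are self-loops. Neither convention matters: $\approx$ is invariant under scaling, and if $P$ has no $\tau$ transition and $[P]\approx\nu\W\nu'$, then $[P]\approx\nu'$.
\end{rem}

A transition $P\arr{\tau}\mu$ is \emph{inert} if $[P]\approx\mu$.

\begin{lem}\label{lem:cancel}
\begin{enumerate}
\item If $\mu\succeq\nu\succeq\mu$, then $\mu\approx\nu$.
\item If $\mu+\eta\succeq\nu+\eta$, then $\mu\succeq\nu$. Hence $\approx$ is cancellative too.
\item If $\mu\W\nu\approx\mu$, then every transition in a flow from $\mu$ to $\nu$ is inert.
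\end{enumerate}
\end{lem}
\begin{proof}
(1) Mutual $\succeq$ is a weak bisimulation: first move to a measure equivalent to the challenger, then answer.
(2) Replacing one copy of $\mu$ at a time gives $n\mu+\eta\succeq n\nu+\eta$. Divide by $n$ and use closedness.
(3) Cancellation gives $\varphi'\approx\varphi$. For a transition $P\arr{\tau}\pi$ of the flow, write $\varphi=c[P]+\varphi_0$ and $\varphi'=c\pi+\varphi_0'$. Then $c\pi+\varphi_0\W\varphi'\approx c[P]+\varphi_0$, so $\pi\succeq[P]$ by (2). Apply (1).
\end{proof}

We say that $Q$ \emph{matches} a transition $P\arr{\ell}\mu$ if $[Q]\succeq^{\hat\ell}\mu$.

\begin{lem}\label{lem:cover}
\begin{enumerate}
\item Let $M,N$ be sets of processes. Suppose that each transition of a member of $M$ is a $\tau$ transition with support in $M$ or is matched by every member of $N$, and symmetrically. Then $P\approx Q$ for all $P\in M$ and $Q\in N$.
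\item If $P\arr{\tau}\nu$ is the only transition of $P$, then $[P]\approx\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the proof principle. (1) Take all pairs $([P],[Q])$ and their converses. Clause (B2) holds by hypothesis. Given $[P]\W\mu$, follow the scheduler as long as it uses transitions with support in $M$. This gives $\mu=m+\eta$, with $m$ supported in $M$ and $|\eta|[Q]\succeq\eta$. So $[Q]\succeq|m|[Q]+\eta$, and a splitting of $\mu$ is answered by splitting the two parts accordingly.
(2) A challenge from $\nu$ is answered after $[P]\W\nu$. A move of $[P]$ leads to $\theta[P]+(1-\theta)\nu'$ with $\nu\W\nu'$, and is answered by $\theta\nu+(1-\theta)\nu'$.
\end{proof}

\begin{defi}
Processes $P,Q$ are \emph{observationally congruent}, written $P\simeq Q$, if $P\arr{\ell}\mu$ implies $[Q]\succeq^{\ell}\mu$ for every label $\ell$, and symmetrically.
\end{defi}

By Lemma~\ref{lem:cover}, $\simeq$ is contained in $\approx$, and $P\approx Q$ iff $\tau.P\simeq\tau.Q$. By (W2), $\simeq$ is an equivalence. If $P\simeq Q$ and $P\arr{\delta}\rho$, then neither process has a $\tau$ transition, so $Q\arr{\delta}\rho'$, with $\rho'\approx\rho$ by Lemma~\ref{lem:cancel}(1).

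\begin{thm}\label{thm:cong}
If $P\simeq Q$, then $C(P)\simeq C(Q)$ for every context $C$.
\end{thm}
\begin{proof}
Apply the proof principle to the pairs $([C(P)],[C(Q)])$ and their converses. Let $[C(P)]\W\kappa_0(P)+\eta$ as in Lemma~\ref{lem:run}. Every state of $\kappa_1(Q)$ has the action transitions of $Q$, so $\kappa_1(Q)\succeq\eta$ by (W2). Thus $[C(Q)]\succeq\kappa_0(Q)+\eta$, which gives (B1). A transition of $C(P)$ to $\kappa(P)$ is answered by $\kappa(Q)$, an inherited one as $Q$ answers it, and a time transition to $\kappa(P)+k\rho$ by $\kappa(Q)+k\rho'$ with $\rho'\approx\rho$. This gives (B2). All these answers take at least one step, so they also give the root condition.
\end{proof}

As usual, $\simeq$ is the coarsest congruence in $\approx$. Indeed, if $P+a.\one\approx Q+a.\one$ for a fresh $a$, then an answer to a $\tau$ transition must leave the root with probability one, and $P\simeq Q$ follows.

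\subsection{Axiomatization}\label{sec:ax}

The system $\cala$ is given in Table~\ref{tab:ax}. There $x,y,z$ range over processes and $f,g$ over contexts, and we abbreviate
\[
x\ge y\ \text{ for }\ x+y=x,\qquad\qquad x\doteq y\ \text{ for }\ \tau.x=\tau.y .
\]
Derivations consist of equations between \emph{processes}. Besides $\cala$ they use reflexivity, symmetry, transitivity and the replacement rule $x=y\Rightarrow f(x)=f(y)$. The rules are schematic in actions, rates and probabilities, and no rule restricts its process or context variables.

\begin{table}[ht]
\[
\begin{array}{|ll|}\hline
(A1)& x+y=y+x\\
(A2)& (x+y)+z=x+(y+z)\\
(A3)& \alpha.x+\alpha.x=\alpha.x\\
(A4)& x+\one=x\\
(A5)& (x+\nil)+(x+\nil)=x+\nil\\ \hline
(Time1)& \lambda.x+\lambda'.y=(\lambda+\lambda').(x\oplus_{\lambda/(\lambda+\lambda')}y)\\
(Time2)& \lambda.x+\nil=\nil\\
(Time3)& \tau.x+\nil=\tau.x\\ \hline
(P1)& x\oplus_r y=y\oplus_{1-r}x\\
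(P2)& (x\oplus_r y)\oplus_{r'}z=x\oplus_{rr'}(y\oplus_{(r'-rr')/(1-rr')}z)\\
(P3)& x\oplus_r x=\tau.x\\
(P4)& \tau.x\oplus_r y=x\oplus_r y\\
(P5)& \tau.(x\oplus_r y)=x\oplus_r y\\
(P6)& \alpha.x+\alpha.y\ge\alpha.(x\oplus_r y)\\ \hline
(Tau1)& \gamma.\tau.x=\gamma.x\\
(Tau2)& \tau.x\ge x\\
(Tau3)& \alpha.(x+\tau.y)\ge\alpha.y\\
(Tau4)& (x+\alpha.x')\oplus_r(y+\alpha.y')\ge\alpha.(x'\oplus_r y')\\
(Tau5)& x+((x+\tau.y)\oplus_r y)\doteq x+\tau.y\\ \hline
(Rec1)& \rec X.f=f(\rec X.f)\\
(Rec2)& x=\beta.f(x)\ \Rightarrow\ x=\rec X.\beta.f\\
(Rec3)& x=f(x)\oplus_r y\ \Rightarrow\ x=\rec X.(f\oplus_r y)\\
(Rec4)& f(\rec X.g)=\rec X.g\ \wedge\ g(\rec X.f)=\rec X.f\ \Rightarrow\ \rec X.f=\rec X.g\\ \hline
(Ung1)& \rec X.(X+f)=\rec X.(\nil+f)\\
(Ung2)& \rec X.(\tau.X+f)=\rec X.\tau.(\nil+f)\\ \hline
\end{array}
\]
\caption{The axiom system $\cala$}\label{tab:ax}
\end{table}

Let $\cala_0$ be $\cala$ without $(Rec4)$, $(Ung1)$ and $(Ung2)$. \emph{In the rest of this subsection, $=$ is any congruence on processes that satisfies $\cala_0$.} We shall apply the results both to $\simeq$ and to provable equality. The following facts are used freely.
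\begin{itemize}
\item $\ge$ is transitive and antisymmetric. If $x\ge\nil$, as for $\tau.y$ and $y\oplus_r z$, then by $(A5)$ we have $x\ge x$, and $x\ge y+z$ implies $x\ge y$.
\item Prefixes and $\oplus_r$ respect $\doteq$, and $(P1)$--$(P3)$ give the barycentric axioms~\cite{Sto} modulo $\doteq$. So for a family $t$ of processes and a distribution $\mu$ on its indices, the nested choice $t_\mu$ that selects $t_s$ with probability $\mu(s)$ is unique up to $\doteq$, and $t_{r\mu+(1-r)\nu}\doteq t_\mu\oplus_r t_\nu$. For the identity family we write $\langle\mu\rangle$.
\item If $G$ is a summand of $E$ and $\sigma$ a closing substitution, then $E\sigma=G\sigma+R$ for some $R$, by $(Rec1)$. Hence $P\arr{\alpha}\mu$ implies $P\ge\alpha.\langle\mu\rangle$.
\end{itemize}

\begin{lem}[saturation]\label{lem:sat}
Consider a finite automaton with action transitions, and processes $t_s$ such that $t_s\ge\alpha.t_\mu$ for each transition $s\arr{\alpha}\mu$. For distributions $\mu,\nu$:
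\begin{enumerate}
\item $\mu\warr{\hat\alpha}\nu$ implies $\tau.t_\mu\ge\alpha.t_\nu$;
\item $[s]\warr{\alpha}\nu$ implies $t_s\ge\alpha.t_\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x\rhd_\alpha y$ for $\tau.x\ge\alpha.y$. The relation $\rhd_\tau$ is reflexive, and $y\rhd_\tau z$ implies $\alpha.y\ge\alpha.z$ by $(Tau1)$ and $(Tau3)$. So $\rhd_\alpha$ is closed under composition with $\rhd_\tau$ on either side. It is also convex: by $(P4)$, $(P5)$ and $(Tau4)$, $x\rhd_\alpha x'$ and $y\rhd_\alpha y'$ imply $x\oplus_r y\rhd_\alpha x'\oplus_r y'$. With $(Tau2)$, this shows that $\mu\arr{\alpha}\nu$ implies $t_\mu\rhd_\alpha t_\nu$. We claim further that
\begin{equation}\label{eq:loop}
x\rhd_\tau x\oplus_r y\quad\text{implies}\quad x\rhd_\tau y .
\end{equation}
Consider the equation $z=(\tau.x+z)\oplus_r y$. It is solved by $z_1=x\oplus_r y$ by hypothesis, and by $z_2=(\tau.x+\tau.y)\oplus_r y$ by $(Tau5)$. So $z_1=z_2$ by $(Rec3)$, and $x\rhd_\tau z_2\rhd_\tau y\oplus_r y\doteq y$.

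Now let $\mu\W\nu$, and let $T$ be the set of states visited by a scheduler for it. Treat stopping as a move to a copy of the current state, with the same process $t_s$. For $V\subseteq T$ and $s\in T$, let $\nu_s^V$ be the distribution of the first state outside $V$ that is reached from $s$ after at least one move. We show $t_s\rhd_\tau t_{\nu_s^V}$ by induction on $V$. The case $V=\emptyset$ is a single move. Let $V'=V\cup\{w\}$ with $w\notin V$. Then $\nu_w^V=\theta[w]+(1-\theta)\nu_w^{V'}$, where $\theta<1$ because the run stops almost surely. So \eqref{eq:loop} gives the claim for $w$. For the other states, $\nu_s^{V'}$ arises from $\nu_s^V$ by substituting $\nu_w^{V'}$ for $[w]$, and convexity applies. The case $V=T$ gives $t_\mu\rhd_\tau t_\nu$, and (1) follows by composition.

For (2), $(P6)$ extends the hypothesis to steps $[s]\arr{\alpha}\pi$. In the decomposition (W2), part (1) then gives $t_s\ge\alpha.t_{\nu_1}$ and $t_s\ge\alpha.t_{\nu_2}$. Combine them by $(P6)$.
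\end{proof}

A \emph{trap} of an automaton is a nonempty set $M$ of states each of which has a $\tau$ transition with support in $M$. A \emph{standard equation set} is a finite family $X_i=H_i$, where each $H_i$ is a sum of processes and of terms $\gamma.X_\mu$, with $\mu$ a distribution on the indices. Its terms $\tau.X_\mu$ define transitions $i\arr{\tau}\mu$. It is \emph{guarded} if these have no trap.

\begin{lem}[solutions]\label{lem:sol}
Every standard equation set has a solution. If it is guarded, and $t_i\doteq H_i(t)$ and $t'_i\doteq H_i(t')$ for all $i$, then $H_i(t)=H_i(t')$ for all $i$.
\end{lem}
\begin{proof}
For existence, eliminate the unknowns one at a time, substituting $\rec X_n.H_n$ for $X_n$, and use $(Rec1)$. Since each $H_i$ respects $\doteq$, the families $(H_i(t))_i$ and $(H_i(t'))_i$ are solutions. It remains to prove that solutions are unique.

As there is no trap, we can list the indices so that every $\tau$ transition of an index has an earlier index in its support: at each stage pick an index with no $\tau$ transition inside the set of unlisted ones. Introduce a new unknown for each term $\gamma.X_\mu$ of $H_i$, and list it just before $X_i$. The right-hand side of each equation can now be put in one of three forms:
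\begin{quote}
(a) $\beta.G$;\quad (b) $G\oplus_r G'$, with only earlier unknowns in $G'$;\\ (c) an expression with only earlier unknowns.
\end{quote}
We show by induction that a system $Z_1=K_1,\dots,Z_n=K_n$ of this shape has at most one solution. By $(Rec2)$, $(Rec3)$ or $(Rec1)$ respectively, the last component of any solution equals $\rec Z_n.K_n$, instantiated with the other components. Substituting $\rec Z_n.K_n$ for $Z_n$ in the other equations preserves their forms. So the other components are unique by induction, and then so is the last.
\end{proof}

We now turn to unguarded recursion. Let $e(E)$ be the greatest mass that a distribution $\kappa$ with $[E]\W\kappa$ gives to exposed expressions. It exists by (W3). If $E$ is not exposed, then by (W2) $e(E)$ is the maximum of $\sum_C\kappa(C)e(C)$ over the transitions $E\arr{\tau}\kappa$, or $0$ if there is none.

Suppose $e(E)=1$. Call a summand $\tau.G$ or $G\oplus_r G'$, and its transition, \emph{internal} if $e$ is $1$ on its arguments. Let $U$ be the set of expressions reachable from $E$ by internal transitions, including $E$. Let $E^\circ$ be the sum of $\nil$ and of all summands of members of $U$, other than $X$ and the internal ones. By the formula above, $e(E^\circ)<1$. A scheduler that witnesses $e(C)=1$ uses only internal transitions. So from every $C\in U$ an exposed member of $U$ is reachable by internal transitions.

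\begin{lem}[fixed points]\label{lem:fix}
Let $e(E)=1$. Fix processes for the free variables other than $X$, and let $C(P)$ include their substitution. If $P=E(P)$, then
\begin{enumerate}
\item $P+\nil=P+E^\circ(P)$;
\item if $E$ has an internal summand, then $P=\tau.P=\tau.C(P)$ for all $C\in U$.
\end{enumerate}
\end{lem}
\begin{proof}
If $E$ has no internal summand, then $U=\{E\}$ and (1) follows from $(A5)$. Otherwise (1) follows from (2) and $(Tau2)$, so we prove (2).

Consider the automaton on $U$ that has the internal transitions, and in which every exposed state also has the internal transitions of $E$. The family $t_C=C(P)$ satisfies the hypothesis of Lemma~\ref{lem:sat}, because $t_C=P+R=t_E+R$ for some $R$ when $C$ is exposed. Let $U'$ be the set of states reachable from $E$ in at least one step. Every $C'\in U'$ is reachable from every $C\in U$, by way of an exposed state. So a scheduler that picks transitions uniformly reaches $C'$ almost surely. Thus $[C]\W[C']$ and $\tau.t_C\ge\tau.t_{C'}$.

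It follows that the processes $\tau.t_{C'}$, for $C'\in U'$, are all equal to one process $\tau.u$. An internal transition of $E$ gives $P\ge\tau.u$. An exposed $C'\in U'$ gives $\tau.u\ge t_{C'}=P+R$, hence $\tau.u\ge P$. So $P=\tau.u$, and (2) follows since $U=U'\cup\{E\}$.
\end{proof}

\subsection{Soundness}

\begin{thm}[unique solutions]\label{thm:unique}
Let $f$ be a context with $e(f)<1$. If $P\simeq f(P)$ and $Q\simeq f(Q)$, then $P\simeq Q$.
\end{thm}
\begin{proof}
Let $D=\Der(f)\cup\{X\}$. Let $\calr$ be the symmetric closure of the set of pairs $(\mu,\nu)$ such that $\mu\approx\kappa(P)$ and $\nu\approx\kappa(Q)$ for a measure $\kappa$ on $D$. We show that $\calr$ is a weak bisimulation. As $f$ is not exposed, Lemma~\ref{lem:subst} then gives $f(P)\simeq f(Q)$. By symmetry we consider only challenges from the side of $P$.

Let $f^0=X$ and $f^{n+1}=f(f^n)$. Lemma~\ref{lem:run} gives $e(C(G))\le e(C)e(G)$ whenever $G$ is not exposed. Hence $e(C(f^n))\le e(f)^n$, which tends to $0$. For $C\in D$, every member of $\Der(C(f^n))$ has the form $C'(f^k)$ with $C'\in D$. By Theorem~\ref{thm:cong}, $C'(f^k(P))\simeq C'(P)$, and likewise for $Q$. So in the relations $\approx$, $\succeq$ and $\succeq^\ell$ below we may replace each $C'(f^k)$ by $C'$. All measures then lie in one state space, independent of $n$, where we take limits along subsequences by Lemma~\ref{lem:limit}.

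\emph{(B1).} Let $\kappa(P)\succeq\mu_1+\mu_2$. Since $\kappa(P)\approx\kappa(f^n(P))$, Lemma~\ref{lem:run} gives, for each $n\geq 1$,
\[
\kappa(f^n)\W\kappa_1+\kappa_2+\kappa_3,\qquad \mu_i\approx\kappa_i(P)+\eta_i\ \ (i=1,2),\qquad |\eta_1|+|\eta_2|=|\kappa_3|\le e(f)^n|\kappa| .
\]
The first relation implies $\kappa(Q)\succeq(\kappa_1+\kappa_2+\kappa_3)(Q)$. In the limit we obtain $\kappa_1,\kappa_2$ on $D$ with $\mu_i\approx\kappa_i(P)$ and $\kappa(Q)\succeq\kappa_1(Q)+\kappa_2(Q)$, as required.

\emph{(B2).} Let $\kappa(P)\succeq^{\ell}\mu'$ with $\ell\ne\tau$. In the same way, $\kappa(f^n)\W\kappa_0+\kappa_3$, where $\kappa_3$ is the whole exposed part, and $\kappa_0(P)+\eta\arr{\ell}\mu''\succeq\mu'$ with $|\eta|=|\kappa_3|\le e(f)^n|\kappa|$. By Lemma~\ref{lem:subst}, the step of $\kappa_0(P)$ comes from a step $\kappa_0\arr{\ell}\kappa'$. So $\kappa'(P)+\eta'\succeq\mu'$, where $|\eta'|$ is a fixed multiple of $|\eta|$. Also $\kappa(Q)\succeq\kappa_0(Q)+\kappa_3(Q)$ and $\kappa_0(Q)\arr{\ell}\kappa'(Q)$. In the limit we obtain $\kappa'$ on $D$ with $\kappa'(P)\succeq\mu'$ and $\kappa(Q)\succeq^{\ell}\kappa'(Q)$. The previous paragraph, with $\mu_2=o$, gives $\kappa''$ with $\mu'\approx\kappa''(P)$ and $\kappa'(Q)\succeq\kappa''(Q)$.
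\end{proof}

\begin{thm}\label{thm:sound}
If $\cala\vdash P=Q$, then $P\simeq Q$.
\end{thm}
\begin{proof}
Replacement is sound by Theorem~\ref{thm:cong}. The two sides of $(Rec1)$ have the same transitions. The axioms from $(A1)$ to $(Tau4)$ are read off from the definition of $\simeq$, using linearity and Lemma~\ref{lem:cover}(2). For $(Tau5)$ put $w=x+\tau.y$ and $w'=x+(w\oplus_r y)$. Then $[w]\W r[w]+(1-r)[y]$ and $[w']\W[y]$, so $w\approx w'$ by Lemma~\ref{lem:cover}(1). The rules $(Rec2)$ and $(Rec3)$ are instances of Theorem~\ref{thm:unique}, as $e(\beta.f)=0$ and $e(f\oplus_r y)\le r$. So $\simeq$ satisfies $\cala_0$, and Lemma~\ref{lem:fix} applies to it.

\medskip\noindent\textbf{Soundness of $(Rec4)$.}
We first show that, for $e(f)=1$ and $P=\rec X.f$,
\begin{equation}\label{eq:least}
P\approx f^\circ(P),\qquad\text{and}\qquad P\simeq f^\circ(P)\ \text{ if $f$ has no internal summand.}
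\end{equation}
If $f$ has no internal summand, it is exposed, and $P$ and $f^\circ(P)$ have the same transitions by Lemma~\ref{lem:subst}(3). Otherwise let $M=\{C(P)\mid C\in U\}$. Every member of $M$ has a $\tau$ transition, hence no time transition. By Lemma~\ref{lem:subst}, each of its transitions is a $\tau$ transition with support in $M$ or a transition of $f^\circ(P)$. By Lemma~\ref{lem:fix}, the members of $M$ are equivalent to $P$ and match the transitions of $f^\circ(P)$. Lemma~\ref{lem:cover}(1) now gives \eqref{eq:least}.

Let $P=\rec X.f$ and $Q=\rec X.g$ satisfy the premises of $(Rec4)$. Each is then a fixed point of both $f$ and $g$. If $e(f)<1$ or $e(g)<1$, Theorem~\ref{thm:unique} applies. Otherwise put $k=f^\circ+g^\circ$, so that $e(k)=e(\tau.k)<1$.
\begin{itemize}
\item Suppose that neither $f$ nor $g$ has an internal summand. Then $P\simeq f^\circ(P)$, and Lemma~\ref{lem:fix}(1) for $g$ gives $P\simeq P+\nil\simeq P+g^\circ(P)\simeq k(P)$. Symmetrically $Q\simeq k(Q)$.
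\item Suppose that one of them has. By Lemma~\ref{lem:fix}, $P\simeq\tau.P$ and $P\simeq P+g^\circ(P)$. Since $f^\circ(P)\approx P$, the process $f^\circ(P)$ matches all transitions of $g^\circ(P)$. So $k(P)\approx f^\circ(P)$ by Lemma~\ref{lem:cover}(1), and $P\simeq\tau.k(P)$. Symmetrically $Q\simeq\tau.k(Q)$.
\end{itemize}
In both cases $P\simeq Q$ by Theorem~\ref{thm:unique}.

\medskip\noindent\textbf{Soundness of $(Ung1)$ and $(Ung2)$.}
Let $P$ and $Q$ be the left and right sides. We check the premises of $(Rec4)$. For $(Ung1)$, $P$ has the same transitions as $\nil+f(P)$, and $Q+f(Q)\simeq Q$ by $(A5)$. For $(Ung2)$, apart from $\tau$ loops $P$ has the same transitions as $\nil+f(P)$. So $P\approx\nil+f(P)$ by Lemma~\ref{lem:cover}(1), and $P\simeq\tau.P\simeq\tau.(\nil+f(P))$. Finally, $\tau.Q+f(Q)\simeq Q$ by $(Tau1)$ and $(Tau2)$.
\end{proof}

\begin{cor}
$\simeq$ is a congruence for recursion: if $f(P)\simeq g(P)$ for all $P$, then $\rec X.f\simeq\rec X.g$.
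\end{cor}

\subsection{Completeness}\label{sec:compl}

From now on, equations between processes mean provable equality in $\cala$. For open expressions, $\vdash E=F$ means that all closed instances are provable. By $(Rec1)$ and $(Rec4)$, contexts with the same provable fixed points have provably equal recursions. In particular, $\vdash E=F$ implies $\vdash\rec X.E=\rec X.F$.

An expression is \emph{weakly guarded} if it has no subexpression $\rec Y.F$ in which $Y$ is a summand of $F$. This property passes to summands and to members of $\Der(E)$. Finitely many unfoldings turn a weakly guarded expression into a sum of its summands, each occurring at least once. An expression $E$ is \emph{guarded} if it is weakly guarded and $\Der(E)$ contains no trap.

\begin{prop}\label{prop:guard}
For every $E$ there is a guarded $E'$, with no new free variables, such that $\vdash E=E'$.
\end{prop}
\begin{proof}
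We use structural induction. A trap that meets a state space meets it in a trap. So all operators other than recursion preserve guardedness, and it remains to treat $\rec X.E$ with $E$ guarded. If $E$ is exposed, write it as the sum of its summands and replace each $X$ by $\nil$, using $(Ung1)$. So assume that $E$ is not exposed.

\emph{Case $e(E)<1$.} We show that $G=\rec X.E$ is guarded. It is weakly guarded. Suppose that $M$ is a trap in $\Der(G)$, and let $M'=\{C\in\Der(E)\mid C(G)\in M\}$. By Lemma~\ref{lem:subst}, $M'$ is nonempty, and for each $C\in M'$ either $C$ has a $\tau$ transition into $M'$, or $C$ is exposed and $E$ has one. As $M'$ is not a trap, $E$ has one. Take it, and continue with transitions into $M'$ as long as the current expression is not exposed. This run reaches an exposed expression almost surely, since otherwise $M'$ would contain a trap. So $e(E)=1$, a contradiction.

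\emph{Case $e(E)=1$.} Then $E$ has an internal summand. We show that, for any values of the other variables, $E$ and $\tau.X+E^\circ$ have the same provable fixed points. One inclusion is Lemma~\ref{lem:fix}. For the other, let $Q=\tau.Q+E^\circ(Q)$. Then $Q=\tau.Q$, and $Q\ge F(Q)$ for every summand $F$ of $E^\circ$. Write each $C\in U$ as the sum of its summands. Replace the arguments of the internal ones by unknowns indexed by $U$, and substitute $Q$ for $X$ in the others. This gives a standard equation set, which is guarded because $E$ is. The family $(C(Q))_{C\in U}$ solves it. So does the constant family $Q$, because each $C\in U$ is exposed or has an internal summand, these summands evaluate to $Q$, and $Q$ absorbs the rest. By Lemma~\ref{lem:sol}, $E(Q)=Q$.

Therefore $\vdash\rec X.E=\rec X.(\tau.X+E^\circ)=\rec X.\tau.(\nil+E^\circ)$. The last body is guarded and has $e<1$, so the first case applies.
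\end{proof}

\begin{exa}
Let $E=\lambda.\one+((X+a.\one)\oplus_r(X+b.\one))$. Then $U=\{E,\,X+a.\one,\,X+b.\one\}$ and $E^\circ=\nil+\lambda.\one+a.\one+b.\one$. The proof, followed by $(Rec1)$ and $(Time2)$, gives $\rec X.E=\tau.(\nil+a.\one+b.\one)$. Both actions survive the removal of the probabilistic cycle, and the delay does not.
\end{exa}

Fix a state space $S$ of weakly guarded processes that contains no trap. Call $s\in S$ \emph{rigid} if it has no inert transition. By Lemmas~\ref{lem:sched} and~\ref{lem:cancel}(3),
\begin{equation}\label{eq:rigid}
\text{if $\mu$ is supported on rigid states and $\mu\W\nu\approx\mu$, then $\nu=\mu$.}
\end{equation}
Let $B$ contain one rigid state from each $\approx$-class that has one. From here on, $b$ ranges over $B$.

\begin{lem}\label{lem:basis}
Every measure $\mu$ on $S$ is equivalent to exactly one measure $h\mu$ on $B$. The map $h$ is linear, and $\mu\approx\nu$ iff $h\mu=h\nu$.
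\end{lem}
\begin{proof}
Follow an inert transition from every state that is not rigid. As there is no trap, this reaches rigid states almost surely. The flow satisfies $\varphi\approx\varphi'$, so the result is equivalent to $\mu$ by cancellation. This gives existence.

If uniqueness fails, cancellation gives nonzero $\mu\approx\nu$ on $B$ with disjoint supports. Take $b$ in the support of $\mu$ and split off $\mu(b)[b]$. By \eqref{eq:rigid}, $\nu$ answers without moving, so $\mu(b)[b]\approx\nu_1$ for some $\nu_1\le\nu$. Take $b'$ in the support of $\nu_1$ and split off $\nu_1(b')[b']$. By \eqref{eq:rigid} again, $b\approx b'$, a contradiction. The other claims follow from uniqueness.
\end{proof}

Let $s$ be rigid with $s\approx b$. Each action transition of $s$ yields a \emph{reduced transition} to a distribution on $B$. For $s\arr{a}\mu$ it has label $a$ and target $h\mu$. For $s\arr{\tau}\mu$ write $h\mu=\theta[b]+(1-\theta)v$ with $v(b)=0$. Here $\theta<1$ because $s$ is rigid. The reduced transition has label $\tau$ and target $v$. The \emph{reduced automaton} has states $B$ and their reduced transitions. Although it ignores all transitions of the other states, it loses no weak transition.

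\begin{lem}[reduction]\label{lem:red}
Let $u,v$ be distributions on $B$. Then $u\warr{\hat\alpha}v$ in the reduced automaton iff $u\succeq^{\hat\alpha}v$.
\end{lem}
\begin{proof}
A reduced transition $b\arr{\alpha}v$ satisfies $[b]\succeq^{\hat\alpha}v$, by cancellation if $\alpha=\tau$. So a reduced flow from $u$ to $v$ gives $u+\varphi\succeq u+\varphi'=v+\varphi$, and $u\succeq v$ by cancellation. This proves ``only if''.

For the converse, let $K\subseteq\mathbb R^B$ be the cone generated by the vectors $h\mu-h[s]$ of all transitions $s\arr{\tau}\mu$ in $S$. By Lemma~\ref{lem:cancel}(3), a positive combination of these vectors vanishes only if each of them does. So $K$ is pointed, and it is generated by those of the vectors that span extreme rays. Let $d=h\mu-h[s]\ne0$ be one of these. As $h[s]\approx[s]$, there is a weak transition $h[s]\W\nu\approx\mu$ in $S$. It expresses $d$ as a positive combination of generators. Since $\nu\ne h[s]$, one of them comes from a transition of a member of $B$. That generator is nonzero by rigidity, so by extremality it is a positive multiple of $d$. Hence $K$ is generated by the $\tau$ transitions of members of $B$, and equally by their reduced versions, whose vectors differ by positive factors. Now $u\succeq v$ implies $v-u\in K$, which is a flow from $u$ to $v$ in the reduced automaton.

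For a visible $a$, let $\Gamma$ be the cone generated by $K\times K$ and by the pairs $(-h[s],h\mu)$ for $s\arr{a}\mu$. The coordinates of the second component sum to $0$ on $K\times K$ and to $1$ on these pairs. So $\Gamma$ is pointed. Suppose that $(-h[s],h\mu)$ spans an extreme ray. Choose $h[s]\W\mu_1\arr{a}\mu_2\W\nu\approx\mu$. Then
\[
(-h[s],h\mu)=(h\mu_1-h[s],\,0)+(-h\mu_1,h\mu_2)+(0,\,h\nu-h\mu_2).
\]
By extremality the first and last terms vanish, and then $\mu_1=h[s]$ by \eqref{eq:rigid}. So the pair is a combination of pairs that come from $a$ transitions of members of $B$. Thus these pairs and $K\times K$ generate $\Gamma$. If $u\succeq^a v$, then $(-u,v)\in\Gamma$. So there is a reduced step $u'\arr{a}v'$ with $u'-u\in K$ and $v-v'\in K$, that is, $u\warr{a}v$ in the reduced automaton.
\end{proof}

\begin{prop}\label{prop:weak}
If $\mu\approx\nu$ are distributions on $S$, then $\langle\mu\rangle\doteq\langle\nu\rangle$.
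\end{prop}
\begin{proof}
For $s\in S$ let
\[
H_s=\sum_{s\arr{\alpha}\mu}\alpha.X_\mu+T_s,\qquad
T_s=\begin{cases}\nil&\text{if $s$ has no time transition,}\\ \one&\text{if }s\arr{\delta}o,\\ |\rho|.X_{\rho/|\rho|}&\text{if }s\arr{\delta}\rho\neq o.\end{cases}
\]
The equation set $X_s=H_s$ is standard and guarded. The identity family solves it. To see this, write $s$ as the sum of its summands. If all are visible or rate prefixes, merge the rates by $(Time1)$. Otherwise add $\nil$ by $(Time3)$ or $(A5)$, and drop the rates by $(Time2)$.

We construct a second solution, up to $\doteq$, that depends only on $h$. For rigid $s$, let $N_s$ be the sum of the terms $\alpha.X_v$, one for each reduced transition of $s$, and of $T_s$ with $\rho$ replaced by $h\rho$. By Lemma~\ref{lem:sol}, the equations $X_b=N_b$, for $b\in B$, have a solution $Y$. Lemma~\ref{lem:sat} applies to $Y$ and the reduced automaton.

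\medskip\noindent\emph{Claim 1: if $s$ is rigid and $s\approx b$, then $N_s(Y)=Y_b$.}
Let $s,s'$ be rigid and equivalent to $b$. Suppose $s\arr{\delta}\rho$. In an answer $[s']\W\mu_1\arr{\delta}\rho'\succeq\rho$ we have $\mu_1\approx[s]$, because $s$ has no $\tau$ transition. So $\mu_1=[s']$ by \eqref{eq:rigid}. By symmetry $h\rho=h\rho'$. Hence $N_s$ and $N_{s'}$ have the same time summand.

Now let $s'$ have a reduced transition with label $\alpha$ and target $v$. Then $[b]\succeq^{\hat\alpha}v$. Apply Lemma~\ref{lem:red} with $s$ in place of $b$ as the representative of its class. It gives a weak transition from this class to $v$. Its first step, which consists of reduced transitions of $s$, is taken with probability one, because $\alpha\ne\tau$ or $v(b)=0$. By Lemma~\ref{lem:red}, the weak transitions that follow do not depend on the choice of representatives. So add to the original reduced automaton a new state $*$ with the reduced transitions of $s$, and assign $N_s(Y)$ to it. Then $[*]\warr{\alpha}v$, and Lemma~\ref{lem:sat}(2) gives $N_s(Y)\ge\alpha.Y_v$. By symmetry $N_s(Y)=N_{s'}(Y)$. Take $s'=b$.

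\medskip\noindent\emph{Claim 2: the family $t_s=Y_{h[s]}$ satisfies $t_s\doteq H_s(t)$.}
Note that $t_\mu\doteq Y_{h\mu}$. If $s$ has an inert transition, then $H_s(t)$ contains the summand $\tau.Y_{h[s]}$, and $T_s=\nil$. For each transition $s\arr{\alpha}\mu$ we have $h[s]\succeq^{\hat\alpha}h\mu$, so $\tau.Y_{h[s]}\ge\alpha.Y_{h\mu}$ by Lemmas~\ref{lem:red} and~\ref{lem:sat}(1). Hence $H_s(t)=\tau.t_s$.

If $s$ is rigid with $s\approx b$, then $H_s(t)$ arises from $N_s(Y)=Y_b$ by replacing some summands $\tau.Y_v$ with $Y_b\oplus_\theta Y_v$. Do so one summand at a time. If $x+\tau.Y_v\doteq Y_b$, then $(Tau5)$ gives
\[
x+(Y_b\oplus_\theta Y_v)=x+((x+\tau.Y_v)\oplus_\theta Y_v)\doteq x+\tau.Y_v\doteq Y_b .
\]
Hence $H_s(t)\doteq Y_b=t_s$.

\medskip
By Lemma~\ref{lem:sol}, $s\doteq Y_{h[s]}$ for all $s\in S$. Therefore $\langle\mu\rangle\doteq Y_{h\mu}=Y_{h\nu}\doteq\langle\nu\rangle$.
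\end{proof}

\begin{thm}\label{thm:main}
For all processes $P$ and $Q$, $\ P\simeq Q$ if and only if $\cala\vdash P=Q$.
\end{thm}
\begin{proof}
Soundness is Theorem~\ref{thm:sound}. Let $P\simeq Q$. By Proposition~\ref{prop:guard} and soundness we may assume that both are guarded. Take $S=\Der(P)\cup\Der(Q)$. If $P\arr{\alpha}\mu$, then $[Q]\warr{\alpha}\nu\approx\mu$. So $Q\ge\alpha.\langle\nu\rangle=\alpha.\langle\mu\rangle$ by Lemma~\ref{lem:sat}(2) and Proposition~\ref{prop:weak}. The symmetric statement holds too. The time summands $T_P$ and $T_Q$, evaluated at the identity family, are equal by Proposition~\ref{prop:weak}. Hence both $P$ and $Q$ equal the sum of this time summand and all action summands of $H_P$ and $H_Q$.
\end{proof}

\section{Observational Congruence in Horn Logic}\label{sec:horn}

Milner's calculus~\cite{Mil89} has the syntax $E::=\nil\mid X\mid\alpha.E\mid E+E\mid\rec X.E$ and no time transitions. Let $\cala_M$ consist of the following twelve rules:
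\begin{itemize}
\item $(A1)$, $(A2)$, $x+x=x$ and $x+\nil=x$;
\item $(Tau1)$, $(Tau2)$ and $(Tau3)$, for actions;
\item $(Rec1)$, $(Rec2)$ for visible actions, $(Rec4)$, $(Ung1)$ and $(Ung2)$.
\end{itemize}
These are pure Horn rules whose variables have rank at most one, in the terminology of~\cite{ML}. If action variables range over visible actions only, $(Tau1)$ and $(Tau3)$ are each written twice.

\begin{thm}\label{thm:milner}
Two processes of Milner's calculus, guarded or not, are observationally congruent in the sense of~\cite{Mil89} if and only if they are provably equal in $\cala_M$.
\end{thm}
\begin{proof}
Embed the calculus in ours by replacing each $a.E$ with $a.E+\nil$. The images have no time transitions, and their action transitions are Milner's, with Dirac targets.

On these processes $\simeq$ is Milner's congruence. Indeed, a weak transition of $[P]$ is a convex combination of paths, so Milner's weak bisimilarity is contained in $\approx$ by the proof principle. Conversely, let $[P]\approx\nu$ and let $R$ be in the support of $\nu$. Split off $\nu(R)[R]$. By Lemma~\ref{lem:cancel}(3), the answer of $[P]$ uses only inert transitions, so it ends in states equivalent to $P$. Hence $P\approx R$. Every answer to a transition can therefore be replaced by any one of its paths. So $\approx$ is a weak bisimulation in Milner's sense, and the root conditions agree.

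Consequently $(Rec4)$ is sound by Theorem~\ref{thm:sound}. The other rules are derivable in the sound system of~\cite{Mil89}.

For completeness, read Sections~\ref{sec:ax} and~\ref{sec:compl} with $\one$ as $\nil$ and with $T_s=\nil$ throughout. We check the four places where $\oplus_r$ could enter a derivation.
\begin{enumerate}
\item Every $h[s]$ is a Dirac distribution, because inert transitions lead from $s$ to a rigid state. So all reduced transitions, and all terms $X_\mu$, are Dirac.
\item In Lemma~\ref{lem:sol}, form (b) therefore does not arise, and $(Rec3)$ is not used.
\item Lemma~\ref{lem:sat} is needed only for weak transitions between Dirac distributions; in Theorem~\ref{thm:main} we choose a Dirac answer. Such a transition contains a path, and for paths the lemma follows from $(Tau1)$--$(Tau3)$.
\item In a reduced $\tau$ transition we always have $\theta=0$, so $(Tau5)$ is not used.
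\end{enumerate}
All remaining steps use only rules of $\cala_M$.
\end{proof}

\section{Related Work}\label{sec:rw}

\subsection{Probability and Time}

Our treatment of time follows~\cite{Bra21}: only a process with an explicit time transition lets time pass, and a sum does so only if both arguments do. Time transitions are then ordinary visible steps, and $(Ung2)$ is Bravetti's axiom with $\nil+f$ in place of $\mathit{pri}(f)$. The constant $\nil$ also resembles the symbol $\perp$ of~\cite{HL}. Hermanns~\cite{Her} axiomatized weak congruence for interactive Markov chains, which have no probabilistic choice after actions.

For untimed probabilistic automata and state-based weak bisimilarity, Bandini and Segala~\cite{BS} treated finite processes and Deng and Palamidessi~\cite{DP} guarded recursion. Fischer and van Glabbeek~\cite{FG} treated unguarded recursion with infinitary weak transitions. The axioms $(P6)$ and $(Tau4)$ come from this line of work, and the condition $e(f)<1$ corresponds to the probabilistic guardedness of~\cite{FG}. Equational laws for the distribution-based equivalence are studied in Eisentraut's thesis~\cite{Eis}. Van Glabbeek, Groote and de Vink~\cite{GGV19} axiomatized its branching analogue for recursion-free processes and listed recursion as a direction for further work. Our $(Tau5)$ deals with the partially inert transitions that they identified.

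Several semantic tools have precedents. Flows were used for weak transitions by Hermanns and Turrini~\cite{HT}, and closedness arguments go back to~\cite{DGHM,DH}. A cancellation law was proved by topological means in~\cite{GGV23}, for the branching equivalence. Lemma~\ref{lem:basis} is a linear form of the elimination of vanishing states~\cite{SS,EHKTZ}. Solving equation sets by a canonical solution, instead of merging them, is the method of Liu and Yu~\cite{LY} for transition systems. Lemma~\ref{lem:red} is what makes this method work for distributions.

\subsection{Conditional Rules}

Sewell~\cite{Sew} proved that strong bisimilarity of finite-state processes has no finite equational axiomatization, so conditional rules are to be expected. Mendler and L\"uttgen~\cite{ML} showed that, without the congruence rule for recursion, the systems of Milner and of Bloom and \'Esik are incomplete for unguarded processes. They also showed that adding equations of rank one does not repair them, and asked whether equations of higher rank or further Horn rules would. Theorem~\ref{thm:milner} shows that Horn rules of rank one suffice. The reason is that an open equation $f=g$ never has to be used at more than two arguments, namely $\rec X.f$ and $\rec X.g$.

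\section{Future Work}\label{sec:fw}

Our completeness theorems concern closed terms of sequential calculi. A natural next step is to add parallel composition and hiding, as~\cite{Bra21} does for discrete time, while keeping the Horn form. The Revisited Interactive Markov Chains of~\cite{Bra02} use a coarser equivalence on delays than Markov automata do, and Theorem~\ref{thm:main} does not cover it. It also remains open whether, in Milner's calculus, $(Rec4)$ can be replaced by finitely many equations of higher rank.

\end{document}
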